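\documentclass[a4paper]{amsart}

\title{McKay correspondences for the Hilbert scheme of the plane, read on the Hilbert--Chow fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage[all]{xy}

\DeclareMathOperator{\Hilb}{Hilb} \DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\age}{age}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hilb}{\Hilb^n(\IC^2)}
\newcommand{\ext}{{\textstyle\bigwedge}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{abstract}
Boissi\`ere solved the Poincar\'e duality and Chern character problems of
Ginzburg and Kaledin for the Hilbert scheme of points on the affine plane, using
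equivariant localization and Macdonald polynomials. We give a short proof of his
theorem which uses neither. We restrict the McKay correspondence to the fibres
of the Hilbert--Chow morphism. There, triangularity follows from Frobenius
reciprocity, and the diagonal term is the Koszul complex of a single point.
\end{abstract}

\maketitle

\pagestyle{myheadings}
\markboth{McKay correspondences and Hilbert--Chow fibres}{McKay correspondences and Hilbert--Chow fibres}

\section{Introduction}

Let a finite group $G$ act linearly on a complex symplectic vector space $V$,
preserving the form, and let $Y\rightarrow V/G$ be a crepant resolution. Three
invariants of $Y$ can be described by class functions on $G$: the Grothendieck
group, by the \emph{McKay correspondence} (Bridgeland--King--Reid \cite{BKR},
Bezrukavnikov--Kaledin \cite{BK}); the Borel--Moore homology, by the \emph{dual}
correspondence (Kaledin \cite{K}); and the cohomology ring, by the
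\emph{multiplicative} correspondence (Ginzburg--Kaledin \cite{GK}).

For $G=S_n$, $V=(\IC^2)^n$ and $Y=\hilb$, these take the form of three
isomorphisms defined on the space $\Lambda^n$ of symmetric functions of degree
$n$:
$$
\Theta:\Lambda^n\rightarrow K(Y),\qquad
\phi:\Lambda^n\rightarrow H^{\mathrm{BM}}_*(Y),\qquad
\Psi:\Lambda^n\rightarrow H^*(Y).
$$
All coefficients are rational, and the definitions are recalled in
\S\ref{s:Hilbert}. The two comparison problems of
\cite[Problems 1.4 and 1.5]{GK} then read as follows.

\noindent\textbf{Poincar\'e duality problem.} Find
$\gamma:=\phi^{-1}\circ D\circ\Psi$, where $D$ is the Poincar\'e duality map.

\noindent\textbf{Chern character problem.} Find
$\Gamma:=\Psi^{-1}\circ ch\circ\Theta$.

For a partition $\lambda$ of $n$ with $l(\lambda)$ parts, let $p_\lambda$ be the
Newton function, and put $\age(\lambda):=n-l(\lambda)$ and
$\langle\lambda\rangle:=\prod_i\lambda_i$. Our purpose is a new proof of the
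following two results of Boissi\`ere \cite[Theorems 1.1 and 1.2]{Bo1}
(\S\ref{s:Comparison}).

\begin{theorem}[Boissi\`ere]\label{th:main}
For every $\lambda\vdash n$ there are rational numbers $g_{\lambda,\mu}$ such that
\begin{align*}
\gamma(p_\lambda)&=\frac{(-1)^{\age(\lambda)}}{\langle\lambda\rangle}p_\lambda,\\
\Gamma(p_\lambda)&=\frac{(-1)^{\age(\lambda)}}{\langle\lambda\rangle}p_\lambda
+\sum_{\substack{\mu\vdash n\\ l(\mu)<l(\lambda)}}g_{\lambda,\mu}p_\mu.
\end{align*}
\end{theorem}

\begin{theorem}[Boissi\`ere]\label{th:filtration}
For every $d$, the map $\Theta$ sends the span of the $p_\lambda$ with
$\age(\lambda)\geq d$ onto the span of the classes of coherent sheaves supported
in codimension at least $d$.
\end{theorem}

The substance lies in the formula for $\Gamma$. The proof in \cite{Bo1} first
expresses the Chern character of a $\IC^*$-linearized bundle as a sum over fixed
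points, by the localization theorem and Vasserot's identification of the fixed
points with Schur functions \cite{V}. It then inserts Haiman's identification of
the fibres of the Procesi bundle with Macdonald polynomials \cite{H}, specializes
these by a plethystic formula, and extracts a leading term. The later studies of
$\Theta$ in \cite{Bo2,KZ} also rest on torus actions and Macdonald polynomials.

None of these tools appears below. Let $F_\mu$ be the fibre of the Hilbert--Chow
morphism over a cycle with multiplicities $\mu$, and let $z_\mu$ be the order of
the centralizer of a permutation of type $\mu$. The formula for $\Gamma$ comes
from one observation (\S\ref{ss:Restriction}):

\begin{theorem}\label{th:restriction}
The restriction of $\Theta(p_\lambda)$ to $F_\mu$ is zero unless $\lambda$
refines $\mu$. For $\lambda=\mu$, it is $z_\mu/\langle\mu\rangle$ times the class
of a smooth point of $F_\mu$.
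\end{theorem}

Indeed, the coefficient of $\Psi(p_\mu)$ in a cohomology class is its integral
over $F_\mu$ divided by $(-1)^{\age(\mu)}z_\mu$. This constant is known from
Ellingsrud--Str{\o}mme \cite{ES}, but it too follows from Theorem
\ref{th:restriction} (\S\ref{ss:Intersection}). So, apart from textbook facts, we
quote only the theorems needed to define $\Theta$, $\phi$ and $\Psi$. The proof
also shows that $g_{\lambda,\mu}=0$ unless $\lambda$ refines $\mu$. The auxiliary
fixed point formulas of \cite[Theorem 1.3]{Bo1} are neither used nor reproved.

The individual ingredients have precedents. Pairing strata with fibres is the
method of Nakajima \cite{N} and de Cataldo--Migliorini \cite{dCM}. The passage to
a Young subgroup away from the origin underlies Haiman's induction in \cite{H}.
Cutting out the subschemes of a curve by a section of a tautological bundle is a
standard device (see Lehn \cite[Remark 4.7]{L}). The propositions of
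\S\ref{s:Hilbert} are known, and we include their short proofs.

\section{Symmetric functions}
\label{s:Symmetric}

\subsection{Newton functions as class functions} (\cite{Mac})

If $\lambda$ has $\alpha_i$ parts equal to $i$, then
$z_\lambda=\langle\lambda\rangle\prod_i\alpha_i!$. Using characters and the
Frobenius map, we identify $\Lambda^n$ with the space $R(S_n)$ of virtual
representations with rational coefficients, and with the space of rational class
functions on $S_n$. Thus $p_\lambda$ is the function equal to $z_\lambda$ on
permutations of type $\lambda$ and to $0$ elsewhere. For the usual scalar product
of characters, $(p_\lambda,f)$ is the value of $f$ on the class $\lambda$.

A permutation $\sigma$ of type $\lambda$ acts on $\IC^n$ with
$\det(1-t\sigma)=\prod_i(1-t^{\lambda_i})$. In other words,
\begin{equation}\label{eq:det}
\sum_k(-t)^k\big[\ext^k\IC^n\big]
=\sum_{\lambda\vdash n}\frac{p_\lambda}{z_\lambda}\prod_i(1-t^{\lambda_i}).
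\end{equation}

\subsection{Young subgroups}

We say that $\lambda$ \emph{refines} $\mu$, and write $\lambda\preceq\mu$, if the
parts of $\lambda$ can be divided into groups whose sums are the parts of $\mu$.
If moreover $\lambda\neq\mu$, then $l(\lambda)>l(\mu)$. The cycle types occurring
in $S_\mu:=\prod_jS_{\mu_j}\subset S_n$ are the refinements of $\mu$. Hence
\begin{equation}\label{eq:Young}
p_\lambda|_{S_\mu}=0\ \text{ in } R(S_\mu)\quad\text{unless }\lambda\preceq\mu.
\end{equation}

\section{Hilbert schemes of the plane}
\label{s:Hilbert}

\subsection{Hilbert scheme of points} (\cite{Br,Fo,LS,N,V})

By Fogarty \cite{Fo}, $H_n:=\hilb$ is smooth and irreducible of dimension $2n$.
Let $B$ be the tautological bundle, with fibre $\cO_\xi$ at $\xi$. It is a rank
$n$ quotient algebra of $\cO_{H_n}[x,y]$. The Hilbert--Chow morphism
$\rho:H_n\rightarrow V/S_n$ is projective, and by Brian\c{c}on \cite{Br} the
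subschemes of length $m$ supported at a given point form an irreducible variety
of dimension $m-1$.

To a partition $\mu$ of $n$ we attach two irreducible varieties, both with their
reduced structure.
\begin{itemize}
\item The \emph{stratum} $X_\mu$ consists of the subschemes whose connected
components have lengths $\mu_1,\mu_2,\ldots$. Its codimension is $\age(\mu)$. A
subscheme in $\overline{X_\mu}\setminus X_\mu$ is supported at fewer than
$l(\mu)$ points.
\item The \emph{fibre} is $F_\mu:=\rho^{-1}\big(\sum_j\mu_j\cdot(a_j,0)\big)$,
where $a_1=0,a_2,\ldots$ are fixed distinct complex numbers. It is projective of
dimension $\age(\mu)$.
\end{itemize}

Let $X_{n,i}\subset H_n\times H_{n+i}$ be the variety of pairs $\xi\subset\xi'$
which differ at one point only. As a correspondence, it defines Nakajima's
operator $q_i:H^*(H_n)\rightarrow H^{*+2i-2}(H_{n+i})$. The classes
$q_\lambda:=q_{\lambda_1}q_{\lambda_2}\cdots 1_{H_0}$, for $\lambda\vdash n$, are
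a basis of $H^*(H_n)$ \cite{N}. The multiplicative and the dual correspondences
are given by
$$
\Psi(p_\lambda):=q_\lambda,\qquad
\phi(p_\lambda):=(-1)^{\age(\lambda)}z_\lambda\,D\big[\overline{X_\lambda}\big].
$$
Here $D[\overline{X_\lambda}]$ is the fundamental class in Borel--Moore homology,
and the sign is the convention of \cite[\S5.1]{Bo1}.

\begin{proposition}\label{prop:strata}
For $\lambda\vdash n$, we have
$q_\lambda=\dfrac{z_\lambda}{\langle\lambda\rangle}\big[\overline{X_\lambda}\big]$.
\end{proposition}

\begin{proof}
Let $\nu$ be obtained from $\lambda$ by adding a part $i$. By induction, it
suffices to show that
$q_i[\overline{X_\lambda}]=(\alpha_i+1)[\overline{X_\nu}]$. The left side is
supported on the union of $X_\nu$ and of strata of smaller dimension, so it is a
multiple of $[\overline{X_\nu}]$. Consider $(\xi,\xi')\in X_{n,i}$ with
$\xi\in\overline{X_\lambda}$ and $\xi'\in X_\nu$. Counting support points shows
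that $\xi$ is obtained by deleting one of the $\alpha_i+1$ components of length
$i$ of $\xi'$. Near such a pair, $X_{n,i}$ is the product $H_n\times X_{(i)}$, so
each choice contributes with multiplicity one.
\end{proof}

We shall use two standard properties of the Chern character on a smooth variety
\cite[Chapter 5]{CG}. If $\cG$ is supported in codimension at least $d$, then
$ch(\cG)\in H^{\geq 2d}$. If $X$ is a closed irreducible subvariety, then
\begin{equation}\label{eq:ch}
ch(\cO_X)=[X]+\text{terms of higher degree}.
\end{equation}

\subsection{Hilbert scheme of regular orbits} (\cite{BKR,H,IN,Kr})

Let $Z$ be the reduced fibre product in the diagram
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{Z\ar[r]^-q\ar[d]_-p&V\ar[d]\\ H_n\ar[r]^-\rho&V/S_n}}
\end{equation}
Haiman \cite{H} proved that $p$ is flat and identifies $H_n$ with the Hilbert
scheme of regular $S_n$-orbits in $V$. Thus $P:=p_*\cO_Z$ is a vector bundle, the
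\emph{Procesi bundle}, whose fibres are regular representations. It is a quotient
algebra of $\cO_{H_n}\otimes\IC[V]$. By \cite[Corollary 1.3]{BKR}, the functor
$\Upsilon:=Rq_*p^*:D^b(H_n)\rightarrow D^b_{S_n}(V)$ is an equivalence. The map
$W\mapsto W\otimes\cO_V$ identifies $R(S_n)$ with $K_{S_n}(V)$, and the McKay
correspondence is
$$
\Theta(W):=\big[\Upsilon^{-1}(W\otimes\cO_V)\big].
$$
For a representation $W$, the bundle $P_W:=\Hom_{S_n}(W,P)$ has rank $\dim W$.

\begin{proposition}\emph{(\cite{IN}, \cite[Proposition 3.1]{Bo1})}
\label{prop:Theta}
We have $\Theta(W)=[P_W^*]$.
\end{proposition}

\begin{proof}
Naturally in $\cG\in D^b(H_n)$, we have
$$
\Hom_{S_n}(W\otimes\cO_V,\Upsilon\cG)=\mathbb{H}^0(H_n,P_W\otimes\cG)
=\Hom(P_W^*,\cG).
$$
Since $\Upsilon$ is an equivalence, Yoneda's lemma gives the claim.
\end{proof}

\begin{proposition}\emph{(see \cite[Theorem 1.1]{Kr})}
\label{prop:wedge}
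For $W=\ext^k\IC^n$, we have $P_W\cong\ext^kB$.
\end{proposition}

\begin{proof}
These representations are self-dual, so the bundles $P_W$ are the graded pieces
$A^k$ of the algebra $A:=(P\otimes\ext^\bullet\IC^n)^{S_n}$. Write
$(v_1,\ldots,v_n)$ for a point of $V$ and $e_1,\ldots,e_n$ for the basis of
$\IC^n$. The map $\cO_{H_n}[x,y]\rightarrow A^1$, $f\mapsto\sum_if(v_i)e_i$,
factors through $B$, because it does so over the dense open set of reduced
subschemes. It extends to a map of algebras $\ext^\bullet B\rightarrow A$.

In degree $n$, this map sends $f_1\wedge\cdots\wedge f_n$ to
$\det(f_j(v_i))\,e_1\wedge\cdots\wedge e_n$. Such determinants span the
alternating polynomials, so $\ext^nB\rightarrow A^n$ is a surjection of line
bundles. Every non-zero ideal of an exterior algebra contains the top exterior
power. Hence $\ext^\bullet B\rightarrow A$ is injective on every fibre, and it is
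bijective because the ranks agree.
\end{proof}

\section{The McKay correspondence on the fibres}
\label{s:Fibres}

\subsection{Restriction of the Newton functions}\text{}
\label{ss:Restriction}

We work in the rational Grothendieck group $K(F_\mu)$ of vector bundles. The
class $[\cO_\eta]$ of a smooth point $\eta$ is that of a finite locally free
resolution of $\cO_\eta$.

\begin{proof}[Proof of Theorem \ref{th:restriction}]
Put $F:=F_\mu$ and $l:=l(\mu)$. The map $q$ sends $p^{-1}(F)$ to a single orbit
$S_n/S_\mu\subset V$. Thus $p^{-1}(F)$ is a disjoint union of pieces indexed by
this orbit, and $P|_F$ is induced from an $S_\mu$-equivariant bundle $Q$. By
Frobenius reciprocity,
$$
P_W|_F=\Hom_{S_\mu}(W,Q).
$$
So the linear map $W\mapsto\Theta(W)|_F$ factors through the restriction
$R(S_n)\rightarrow R(S_\mu)$. The first assertion now follows from
\eqref{eq:Young}.

Likewise, $B|_F$ is a product of $l$ bundles of algebras, one for each point of
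the support. Each factor is the direct sum of the scalars and of the elements of
trace zero. This gives $B|_F=\cO_F^{\oplus l}\oplus E$, where $E$ has rank
$n-l=\dim F$. Apply $\Theta$ to \eqref{eq:det} and restrict to $F$. By
Propositions \ref{prop:Theta} and \ref{prop:wedge} and the first assertion, we
get in $K(F)[t]$:
$$
(1-t)^l\sum_k(-t)^k\big[\ext^kE^*\big]
=\sum_{\lambda\preceq\mu}\frac{\Theta(p_\lambda)|_F}{z_\lambda}
\prod_i(1-t^{\lambda_i}).
$$
Divide by $(1-t)^l$ and set $t=1$. Every $\lambda\neq\mu$ in the sum has more than
$l$ parts, so its term disappears. What remains is
$$
\sum_k(-1)^k\big[\ext^kE^*\big]
=\frac{\langle\mu\rangle}{z_\mu}\,\Theta(p_\mu)|_F.
$$
The function $y$ is nilpotent on each subscheme $\xi\in F$, and $F$ is reduced.
Hence $y$ is a section of $E\subset B|_F$.

\begin{lemma}
The zero scheme $T\subset F$ of this section is one reduced point $\eta$.
\end{lemma}

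\begin{proof}[Proof of the lemma]
Let $f:=\prod_j(x-a_j)^{\mu_j}$, and let $\eta\in T$ be the subscheme with ideal
$(y,f)$. The polynomial $f$ is zero in $\cO_\xi$ for every $\xi\in F$, hence in
$B|_F$. So $B|_T$ is a quotient of $\cO_T[x,y]/(y,f)$. Both are locally free of
rank $n$, so they are equal. The family over $T$ is therefore constant, which
means that the inclusion $T\hookrightarrow H_n$ factors through the reduced point
$\eta$.
\end{proof}

By the lemma, the $\dim F$ components of the section generate the maximal ideal
of $\cO_{F,\eta}$. So $F$ is smooth at $\eta$, and the Koszul complex
$\ext^\bullet E^*$ resolves $\cO_\eta$. This proves the second assertion.
\end{proof}

Since $\int_Fch[\cO_\eta]=\int_Fc_{n-l}(E)=1$, we obtain
\begin{equation}\label{eq:integrals}
\int_{F_\mu}ch\,\Theta(p_\mu)=\frac{z_\mu}{\langle\mu\rangle},\qquad
\int_{F_\mu}ch\,\Theta(p_\lambda)=0\quad\text{unless }\lambda\preceq\mu.
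\end{equation}

\subsection{Intersection numbers} (\cite{ES,N})
\label{ss:Intersection}

The next statement is classical, and a reader willing to quote it may go directly
to \S\ref{s:Comparison}. We deduce it from Theorem \ref{th:restriction}.

\begin{corollary}[Nakajima, Ellingsrud--Str{\o}mme]\label{co:pairing}
For $\lambda,\mu\vdash n$,
$$
\int_{F_\mu}q_\lambda=(-1)^{\age(\mu)}z_\mu\,\delta_{\lambda,\mu}.
$$
\end{corollary}

\begin{proof}
By Proposition \ref{prop:strata}, we have to compute
$\int_{F_\mu}[\overline{X_\lambda}]$. It vanishes for degree reasons if
$l(\lambda)\neq l(\mu)$. If the lengths agree and $\lambda\neq\mu$, it vanishes
because $\overline{X_\lambda}$ does not meet $F_\mu$. For $\lambda=\mu$, choose
disjoint balls around the points $(a_j,0)$. They identify an analytic
neighbourhood of $F_\mu$ with an open subset of $\prod_jH_{\mu_j}$. There $F_\mu$
is a product of translates of the $F_{(\mu_j)}$, and $\overline{X_\mu}$ agrees
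with $\prod_jX_{(\mu_j)}$. It is therefore enough to prove that
$$
\int_F[X]=(-1)^{n-1}n\qquad\text{for } F:=F_{(n)},\ X:=X_{(n)}.
$$

Translations split off the barycentre as a factor $\IC^2$ from the whole square
\eqref{eq:square}, with $V=\IC^2\times V_0$ and $X=\IC^2\times F$. So
$\Upsilon(\cO_X)$ is the pull-back of a complex on $V_0$ whose cohomology modules
are the $H^i(F,P|_F)$, supported at the origin. Its class in $K_{S_n}(V_0)$ is
$M\otimes[\cO_0]$, where $M:=\sum_i(-1)^iH^i(F,P|_F)\in R(S_n)$. By the Koszul
resolution of $\cO_0$, the class function $\Theta^{-1}[\cO_X]$ is
$$
\sigma\longmapsto M(\sigma)\det(1-\sigma\,|\,V_0^*).
$$
The determinant vanishes unless $\sigma$ is an $n$-cycle, in which case it equals
$\prod_{\zeta^n=1,\,\zeta\neq1}(1-\zeta)^2=n^2$. For such a $\sigma$, Proposition
\ref{prop:Theta} and Theorem \ref{th:restriction} give
$$
M(\sigma)=(p_n,M)=\chi\big(F,\Theta(p_n)^*\big)
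=\chi\big(F,[\cO_\eta]^*\big)=(-1)^{n-1},
$$
since the derived dual of $\cO_\eta$ is $\cO_\eta$ placed in degree $n-1$. Hence
$[\cO_X]=(-1)^{n-1}n\,\Theta(p_n)$. Apply $\int_Fch$ to both sides, and conclude
by \eqref{eq:ch} and \eqref{eq:integrals}.
\end{proof}

\section{Comparison problems}
\label{s:Comparison}

\subsection{Poincar\'e duality problem}\text{}

By Proposition \ref{prop:strata} and the definition of $\phi$,
$$
D\Psi(p_\lambda)
=\frac{z_\lambda}{\langle\lambda\rangle}D\big[\overline{X_\lambda}\big]
=\frac{(-1)^{\age(\lambda)}}{\langle\lambda\rangle}\phi(p_\lambda).
$$
This is the first formula of Theorem \ref{th:main}, obtained as in
\cite[\S5.1]{Bo1}.

\subsection{Chern character problem}\text{}

The following statement contains the second formula of Theorem \ref{th:main}.

\begin{theorem}\label{th:Gamma}
For $\lambda\vdash n$,
$$
\Gamma(p_\lambda)=\frac{(-1)^{\age(\lambda)}}{\langle\lambda\rangle}p_\lambda
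+\sum_{\mu\succeq\lambda,\ \mu\neq\lambda}g_{\lambda,\mu}p_\mu
$$
with rational coefficients $g_{\lambda,\mu}$.
\end{theorem}

\begin{proof}
Write $\Gamma(p_\lambda)=\sum_{\mu\vdash n}g_{\lambda,\mu}p_\mu$, that is,
$ch\,\Theta(p_\lambda)=\sum_{\mu\vdash n}g_{\lambda,\mu}q_\mu$. By Corollary
\ref{co:pairing},
$$
g_{\lambda,\mu}=\frac{(-1)^{\age(\mu)}}{z_\mu}\int_{F_\mu}ch\,\Theta(p_\lambda).
$$
Now apply \eqref{eq:integrals}.
\end{proof}

\subsection{Conclusion}\text{}

$\bullet$ Let $\Lambda^n_{\geq d}\subset\Lambda^n$ and $K_{\geq d}\subset K(H_n)$
be the two spans in Theorem \ref{th:filtration}. We compare them as in
\cite[\S5.3]{Bo1}.

\begin{proof}[Proof of Theorem \ref{th:filtration}]
By Theorem \ref{th:Gamma}, the map $\Gamma$ is bijective and
$\Gamma(\Lambda^n_{\geq d})=\Lambda^n_{\geq d}$. So $ch$ is bijective and sends
$\Theta(\Lambda^n_{\geq d})$ onto $\Psi(\Lambda^n_{\geq d})=H^{\geq2d}(H_n)$. It
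sends $K_{\geq d}$ into the same space. This last map is onto, by \eqref{eq:ch}
applied to the $\overline{X_\lambda}$ with $\age(\lambda)\geq d$. Hence
$\Theta(\Lambda^n_{\geq d})=K_{\geq d}$.
\end{proof}

$\bullet$ In particular, the graded map associated with $\Gamma$ is $\gamma$,
which is the agreement of the three correspondences found in \cite{Bo1}. The
proof also shows where the number $\langle\lambda\rangle$ comes from. It is the
value at $t=1$ of $\prod_i(1-t^{\lambda_i})/(1-t)^{l(\lambda)}$, that is, the
determinant of $1-\sigma$ on $\IC^n/(\IC^n)^\sigma$ for a permutation $\sigma$ of
type $\lambda$.

\end{document}
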